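# Whittaker dimensions for tame covering groups in arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Weissman computed the Whittaker dimension of depth zero supercuspidal representations of unramified Brylinski–Deligne covers. We compute it for supercuspidal representations of any depth, for any central cover of degree prime to $p$ of a tamely ramified quasi-split group, assuming $p\nmid 6|W|$. For Brylinski–Deligne covers we deduce that every irreducible genuine representation has Whittaker dimension at most $|Y/Y_{Q,n}|$.

## 1. Introduction

Let $F$ be a nonarchimedean local field of any characteristic, with ring of integers $\mathcal O$, maximal ideal $\mathfrak p=(\varpi)$, and residue field $k$ of order $q$ and characteristic $p$. Let $G$ be a connected reductive $F$-group with absolute Weyl group $W$. We use the same letter for an $F$-group and its $F$-points. We assume throughout:

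> **(H)** $G$ is quasi-split, $G$ splits over a tamely ramified extension, and $p\nmid 6|W|$.

A *tame cover* is a topological central extension $\mu_n\hookrightarrow\tilde G\twoheadrightarrow G$ with $p\nmid n$. We allow $n=1$. A representation is *genuine* if $\mu_n$ acts by a fixed faithful character. For a generic character $\psi$ of a maximal unipotent subgroup $U$, put $\mathrm{Wh}_\psi(\pi)=\mathrm{Hom}_U(\pi,\psi)$.

For an open subgroup $A$ of a torus of $G$, with preimage $\tilde A$, put
$$\mathrm{Zind}(A)=[\tilde A:Z(\tilde A)]^{1/2}.$$
This is the dimension of every irreducible genuine representation of $\tilde A$.

### Known results

- Gao and Weissman [GW] treat unramified $G$, Brylinski–Deligne (BD) covers defined over $\mathcal O$, and generic supercuspidal $\pi$ of **depth zero**. They prove $\dim\mathrm{Wh}_\psi(\pi)=[Y^{W\rtimes\mathrm{Fr}}:Y_{x,\rho}]$. This equals $1$ if $G$ is semisimple.
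- Following Blondel [Bl], Zou [Zo] computes the Whittaker dimension of all discrete series of the tame Kazhdan–Patterson and Savin covers of $\mathrm{GL}_r$.
- For general groups, the recent work I know remains in depth zero. See [GGK] and [Ka] for representations with pro-$p$ Iwahori fixed vectors, and [LZ] for depth zero supercuspidal L-packets.
- Gao, Shahidi and Szpruch [GSS] state the expectation that the full principal series has the largest Whittaker dimension. For split $G$ that dimension is $|Y/Y_{Q,n}|$.

### New results

A *pinned tower* $\mathfrak d$, defined in §2, is a twisted Levi sequence $G=H_0\supseteq\dots\supseteq H_m=H$ with generic characters as in Yu's construction, together with an $F$-pinning of $H$ and an associated point $o$ of its building. It provides:

- the maximal torus $T$ of the pinning;
- the reductive quotient $\mathsf M$ of $H$ at $o$, with a generic character $\bar\psi$ of a maximal unipotent subgroup $\mathsf U(k)$;
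- Yu's group $K_o=H_{[o]}K_o^1$ and its Weil–Heisenberg representation $\kappa_o$.

Here $H_{[o]}$ is the stabilizer of the image of $o$ in the reduced building of $G$, and $K_o^1$ is pro-$p$. For genuine $\pi$, put
$$\tau_o(\pi)=\mathrm{Hom}_{K_o^1}(\kappa_o,\pi),\qquad m_{\mathfrak d}(\pi)=\dim\mathrm{Hom}_{\mathsf U(k)}(\bar\psi,\tau_o(\pi)).$$
The space $\tau_o(\pi)$ is a genuine representation of $\tilde H_{[o]}/H_{o,0+}$.

**Theorem A.** *There is a family $\mathcal D(\psi)$ of pinned towers, independent of the cover, with the following property. For every tame cover and every irreducible genuine $\pi$,*
$$\dim\mathrm{Wh}_\psi(\pi)=\sum_{\mathfrak d\in\mathcal D(\psi)}m_{\mathfrak d}(\pi),$$
*and at most one term is nonzero.*

Call $\mathfrak d$ *elliptic* if $Z(H)/Z(G)$ is anisotropic. Let $\mathsf M_{\rm sc}$ be the simply connected cover of the derived group of $\mathsf M$. The group $\mathsf M_{\rm sc}(k)$ maps canonically to $\tilde H_{[o]}/H_{o,0+}$ (§6).

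**Theorem B (main theorem).** *The $\psi$-generic irreducible genuine supercuspidal representations of a tame cover are exactly the representations*
$$\pi=\operatorname{c-Ind}_{\tilde K_o}^{\tilde G}(\kappa_o\otimes\tau),$$
*where $\mathfrak d\in\mathcal D(\psi)$ is elliptic and $\tau$ is an irreducible genuine representation of $\tilde H_{[o]}/H_{o,0+}$ containing an irreducible cuspidal $\bar\psi$-generic representation $\sigma$ of $\mathsf M_{\rm sc}(k)$. The class of $\sigma$ is determined by $\tau$, and*
$$\boxed{\dim\mathrm{Wh}_\psi(\pi)=\mathrm{Zind}(T_\sigma)},\qquad T_\sigma=\{t\in T\cap H_{[o]}:{}^t\sigma\cong\sigma\}.$$

No exhaustion theorem for covers is assumed. For generic supercuspidal representations, exhaustion is part of the conclusion.

The formula of [GW] is the case $m=0$ with $G$ unramified. There $T_\sigma=Y^{W\rtimes\mathrm{Fr}}(\varpi)\cdot T(\mathcal O)_\sigma$, and their lattice $Y_{x,\rho}$ is the annihilator of $T(\mathcal O)_\sigma$ under the commutator pairing.

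For a BD cover, let $Q$ be its quadratic form on the absolute cocharacter lattice $Y$, and put $Y_{Q,n}=\{y:B_Q(y,Y)\subset n\mathbb Z\}$.

**Theorem C.** *Let $\tilde G$ be a tame BD cover.*

1. *If $\pi$ is irreducible, genuine, supercuspidal and $\psi$-generic, then $\dim\mathrm{Wh}_\psi(\pi)$ divides $|Y/Y_{Q,n}|$.*
2. *Every irreducible genuine $\pi$ satisfies $\dim\mathrm{Wh}_\psi(\pi)\le|Y/Y_{Q,n}|$.*
3. *If $G=G_2$, $Q=1$ on short coroots, and $(q-1)/n$ is odd, then some irreducible genuine supercuspidal representation has Whittaker dimension $2$.*

Part 2 proves the expectation of [GSS] for split groups under (H). Part 3 shows that the uniqueness theorem of [GW] for semisimple groups fails in positive depth. For primes excluded by (H), the results of [GW] and [Zo] are not superseded.

### Method

We approximate $(U,\psi)$ by characters of compact open subgroups along a ray in the building. We then move back along the ray, branching into twisted Levi subgroups. Only pro-$p$ groups occur, so the process does not see the cover.

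The approximation goes back to Rodier [Ro] and Mœglin–Waldspurger [MW]; compare Barbasch–Moy [BM]. The link between Kostant sections and genericity appears in DeBacker–Reeder [DR]. Successive descent to twisted Levi subgroups is the strategy of the exhaustion theorems of Kim and Fintzen; see [F1]. Section 6 adapts arguments from [MP], [KY], [MS] and [F2]. For linear groups there is a categorical reduction to depth zero [DF], which we do not use.

## 2. Preliminaries

The cover splits uniquely over every closed pro-$p$ subgroup, hence also over $U$. These splittings are compatible with inclusion and conjugation, and we use them without comment. The basic theory of admissibility, Jacquet modules and supercuspidal support holds for covers [Be].

We write $V^{(I,\chi)}$ for the $\chi$-eigenspace of a group $I$ in $V$. The symbol $\varepsilon$ always denotes a sufficiently small positive number. Fix a character $\Lambda$ of $F$ that is trivial on $\mathfrak p$ and nontrivial on $\mathcal O$.

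### 2.1. Filtrations

Let $H$ be a twisted Levi subgroup of $G$. We regard its extended building $\mathcal B(H)$ as a subset of $\mathcal B(G)$. We use the Moy–Prasad filtrations $H_{x,s}$, $\mathfrak h_{x,s}$ and $\mathfrak h^*_{x,s}$, and write $\mathrm{gr}_s$ for graded pieces when $x$ is understood. We need the following standard facts; see [MP], [Yu, §§1–2] and [F1].

**(P1)** Wild inertia acts on the cocharacters of any maximal $F$-torus through $W$, hence trivially. So one finite tame Galois extension $E_0$ splits all maximal $F$-tori of $G$. For tame Galois $E\supseteq E_0$, taking Galois invariants is exact on semilinear $\mathcal O_E$-modules. The building, the lattices, their graded pieces and the positive depth subgroups over $F$ are the invariants of those over $E$. Injectivity, surjectivity and perfectness of pairings on graded pieces can therefore be checked over $E$.

**(P2)** The prime $p$ is good. The Lie algebra of a split reductive $\mathcal O_E$-model of $H$ is the direct sum of its centre and the Lie algebra of the derived group. The latter has trivial centre modulo the maximal ideal. There is a perfect invariant symmetric form on the whole Lie algebra.

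**(P3)** For $s>0$ we have $H_{x,s}/H_{x,s+}\cong\mathrm{gr}_s\mathfrak h$, and commutators correspond to brackets. Through $\Lambda$, the characters of this group are identified with $\mathrm{gr}_{-s}\mathfrak h^*$.

### 2.2. Rays

A *ray* of $H$ is a quadruple $(T,B,f,o)$ as follows.

- $B=TU$ is an $F$-Borel subgroup.
- $f\in\mathfrak h^*$ is nonzero on every absolute simple root space, and zero on $\mathfrak t$ and all other root spaces. The simple root vectors $X_\alpha$ with $f(X_\alpha)=1$ form an $F$-pinning.
- $o\in\mathcal B(H)$ is a point of the apartment of $T$ at which all $X_\alpha$ have depth $0$.

The functional $f|_{\mathfrak u}$ integrates to a homomorphism $U\to F$. Composing with $\Lambda$ gives a generic character $\psi_f$, and every generic character arises in this way.

Let $\rho^\vee$ be half the sum of the positive coroots, and put $x_t=o+t\rho^\vee$. At $x_t$, a Chevalley basis vector of height $j$ has depth $jt$, and $f$ has depth $-t$. Let $\mathfrak h_{(j)}$ and $\mathfrak h^*_{(j)}$ be the weight spaces of $\rho^\vee$, so that $f\in\mathfrak h^*_{(-1)}$.

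We use the following result of Kostant and Springer ([Sp, §2]; see also [Ri, §3.1]).

**(S)** On the Chevalley lattices reduced modulo the maximal ideal, the map $\mathfrak h_{(j)}\to\mathfrak h^*_{(j-1)}$, $Z\mapsto Z\cdot f$, is injective for $j\ge1$ and surjective for $j\le-1$. It is bijective if $j\geq 2$ is not a degree of the Weyl group of $H$.

By (P1), the same statements hold for $\mathrm{gr}_0\mathfrak h_{(j)}\to\mathrm{gr}_{-t}\mathfrak h^*_{(j-1)}$ at $x_t$. Both sides vanish unless $jt\in\mathrm{val}(E_0^\times)$.

Over $\bar k$, the reductive quotient $\mathsf M$ at $o$ is the connected fixed group of inertia, which acts by pinned automorphisms of order prime to $p$. Its simple root spaces are spanned by orbit sums of the $X_\alpha$, and $f$ is nonzero on these sums. So $\psi_f$ induces a generic character $\bar\psi$ of $\mathsf U(k)=U_{o,0}/U_{o,0+}$.

### 2.3. Steps and towers

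A *step of depth $r>0$ in $H$* is a triple $(H',\Gamma,\phi)$ as follows.

- $H'\subseteq H$ is a twisted Levi subgroup, possibly equal to $H$.
- $\Gamma\in\mathrm{Lie}(H'/H'_{\rm der})^*$ has depth $\ge-r$, and $\mathrm{val}\,\Gamma(d\alpha^\vee(1))=-r$ for all roots $\alpha$ of $H$ that are not roots of $H'$.
- $\phi$ is a character pulled back from $(H'/H'_{\rm der})(F)$ whose restriction to each $H'_{x,r}$ is given by $\Gamma$.

Given $(H',\Gamma)$, such a $\phi$ exists, by extending a character from the depth $r$ subgroup of the torus $H'/H'_{\rm der}$. If $H'\ne H$, then $\phi$ is generic in Yu's sense, by (H) and [Yu, Lemma 8.1].

Write $\mathfrak h=\mathfrak h'\oplus\mathfrak m$, where $\mathfrak m$ is the sum of the remaining root spaces. For $x\in\mathcal B(H')$, consider Yu's groups
$$J_x=(H',H)_{x,(r,r/2)},\quad J_x^+=(H',H)_{x,(r,r/2+)},\quad J_x^{++}=(H',H)_{x,(r+,r/2+)}.$$
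Let $\hat\phi_x$ be the character of $J_x^+$ equal to $\phi$ on $H'_{x,r}$ and trivial on $J_x^{++}$. By [Yu, §§9, 11], the pairing $\hat\phi_x([\cdot,\cdot])$ on $J_x/J_x^+\cong\mathrm{gr}_{r/2}\mathfrak m$ is nondegenerate, and $[H'_{x,0+},J_x]\subset J_x^{++}$.

A *tower* is a sequence of steps $(H_i,\Gamma_i,\phi_i)$ in $H_{i-1}$, with $H_0=G$ and depths $r_1>\dots>r_m>0$. A *pinned tower* is a tower together with a ray of its last group $H=H_m$. For $x\in\mathcal B(H)$ put
$$K_x^+=H_{x,0+}\prod_iJ_x^{i,+},\quad K_x^1=H_{x,0+}\prod_iJ_x^i,\quad K_x=H_{[x]}K_x^1,\quad d_x=\prod_i[J_x^i:J_x^{i,+}]^{1/2}.$$
Let $\theta_x$ be the character of $K_x^+$ equal to $\prod_j\phi_j$ on $H_{x,0+}$ and to $\hat\phi_{i,x}\prod_{j<i}\phi_j$ on $J_x^{i,+}$.

A step with $H_i=H_{i-1}$ can be absorbed into a neighbouring character, or into Yu's final twist, without changing these objects. So they are the objects of [Yu]. We use two results about the linear group $G$.

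**(Y1)** There is a representation $\kappa_x$ of $K_x$ of dimension $d_x$ on which $K_x^+$ acts by $\theta_x$ ([Yu, §§4, 11], [KY, §7]).

**(Y2)** If the tower is elliptic and $x$ is a vertex, every element of $G$ intertwining $\theta_x$ lies in $K_xHK_x$ ([Yu, Proposition 4.1 and Theorem 9.4]).

Neither result depends on the statements of [Yu, §14] corrected in [F2].

The quotient $K_x^1/K_x^+$ is the orthogonal sum of the symplectic spaces $J_x^i/J_x^{i,+}$. Hence $\kappa_x|_{K_x^1}$ is the unique irreducible representation over $\theta_x$. Let $e_x$ be the projector attached to $(K_x^+,\theta_x)$. Then
$$e_x\pi=\kappa_x\otimes\tau_x(\pi),\qquad\tau_x(\pi)=\mathrm{Hom}_{K_x^1}(\kappa_x,\pi).$$

### 2.4. Moving the point

Let $x$ lie in the apartment of a maximal split torus $A$ of the smallest group of a step or tower, and let $\lambda\in X_*(A)\otimes\mathbb R$. We call $\lambda$ a *direction at $x$*. It defines opposite parabolic subgroups $Z_\lambda N_{\pm\lambda}$ of $G$.

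The root group descriptions give the usual Iwahori decompositions. Each of $J_x,J_x^+,K_x^1,K_x^+$ is the product of its intersections with $N_{-\lambda}$, $Z_\lambda$ and $N_\lambda$. The characters $\hat\phi_x$ and $\theta_x$ are trivial on the unipotent factors. As $x$ moves in the direction $\lambda$, the $N_\lambda$-factor grows, the $N_{-\lambda}$-factor shrinks, and the $Z_\lambda$-factor and its character are constant.

For $y=x+\varepsilon\lambda$ we obtain
$$L:=H'_{x,r}J_y^+=J_x^+(N_\lambda\cap J_x),\qquad [L:J_x^+]^2\,[J_y:J_y^+]=[J_x:J_x^+],\tag{1}$$
$$K_y^+=K_x^+(N_\lambda\cap K_x^1)(N_\lambda\cap H_{x,0}).\tag{2}$$
The index formula holds because the positive and negative $\lambda$-weight parts of $J_x/J_x^+$ are in perfect duality, and the weight zero part is $J_y/J_y^+$.

## 3. Moving along a ray

Fix a ray of $H$, and write $\psi=\psi_f$. For $t>0$ and $x=x_t$, put
$$I_t=U_{x,0+}H_{x,t},\qquad \mathcal X_t=\{X\in\mathrm{gr}_{-t}\mathfrak h^*:X=f\text{ on }\mathrm{gr}_t\mathfrak u\}.$$
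For $X\in\mathcal X_t$, let $\chi_X$ be the character of $I_t$ equal to $\psi$ on $U_{x,0+}$ and to $X$ on $H_{x,t}$. Write $\chi_t$ for the character given by $X=f$.

Let $B^-$ be the opposite Borel subgroup. Then $I_t=U_{x,0+}(B^-\cap H_{x,t})$, and $\chi_t$ is trivial on the second factor.

Over $E_0$, consider a root group element whose coordinate has valuation $v$. In height $j>0$ it lies in $I_t$ if and only if $v>-jt$. In height $-j<0$ the condition is $v\ge(j+1)t$. Consequently
$$(I_{t-\varepsilon},\chi_{t-\varepsilon})=(I_t,\chi_t),\qquad (I_{t+\varepsilon},\chi_{t+\varepsilon})=(U_{x,0}H_{x,t+},\ \psi\cdot1).\tag{3}$$
The two pairs coincide unless $t\in\frac1b\mathbb Z$, where $b=e(E_0/F)\cdot(\dim G)!$.

**Lemma 3.1.** *The group $U_{x,0}/U_{x,0+}$ acts freely on $\mathcal X_t$. It acts transitively if $t\notin\mathbb Z_{(p)}$.*

*Proof.* We have $\mathcal X_t=f+\bigoplus_{j\ge1}\mathrm{gr}_{-t}\mathfrak h^*_{(j-1)}$. Let $u\ne1$ have lowest height component $Z\in\mathrm{gr}_0\mathfrak h_{(j)}$. The weight $j-1$ component of $uX-X$ is $Z\cdot f$, which is nonzero by (S). So the action is free.

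If $t\notin\mathbb Z_{(p)}$, only indices $j$ divisible by $p$ contribute. These are not degrees of the Weyl group, since every degree divides $|W|$. By (S), the group and the set then have the same cardinality. ∎

**Lemma 3.2.** *For $H=G$ and admissible genuine $\pi$,*
$$\dim\mathrm{Wh}_\psi(\pi)=\lim_{t\to\infty}\dim\pi^{(I_t,\chi_t)}.$$

*Proof.* The groups $U_{x_t,0+}$ increase to $U$, and the groups $B^-\cap G_{x_t,t}$ decrease to $1$. So for $t<t'$ the projector $\pi^{(I_t,\chi_t)}\to\pi^{(I_{t'},\chi_{t'})}$ is the $\psi$-average over $U_{x_{t'},0+}$. These maps form a direct system compatible with the projections to $\pi_{U,\psi}$.

Any vector is fixed by $B^-\cap G_{x_t,t}$ for large $t$, and its $\psi$-average then lies in $\pi^{(I_t,\chi_t)}$. A vector vanishes in $\pi_{U,\psi}$ exactly when its $\psi$-average over a large compact subgroup vanishes. So the direct limit is $\pi_{U,\psi}$.

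It remains to see that the transition maps are injective. By (3) it suffices to consider the map from $t$ to $t+\varepsilon$. Put $x=x_t$ and decompose the image of a vector $v$ under $G_{x,t}$. By freeness in Lemma 3.1, its $f$-component is $[U_{x,0}:U_{x,0+}]^{-1}v$. ∎

For the induction we need an object slightly more general than a representation.

**Definition.** A *system of level $R\in(0,\infty]$ on $H$* assigns to each $x\in\mathcal B(H)$ an admissible representation $V_x$ of $H_{x,0+}$ and a number $c_x>0$, subject to the following condition. For every direction $\lambda$ at $x$, with $y=x+\varepsilon\lambda$, and every irreducible smooth representation $\eta$ of $H_{x,0+}/H_{x,R}$,
$$c_y\dim\mathrm{Hom}_{H_{x,0+}}(\eta,V_y)=c_x\dim\mathrm{Hom}_{H_{x,0+}}(\eta,V_x).\tag{4}$$
Here $H_{x,0+}\subset H_{y,0+}$, and $H_{x,\infty}=1$.

An admissible genuine $\pi$ gives a system of level $\infty$ on $G$, with $V_x=\pi$ and $c_x=1$.

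For a system, a ray and $0<t<R$, put
$$w_t=c_{x_t}\dim V_{x_t}^{(I_t,\chi_t)}.$$
By (3) and (4), $w_t$ is constant on each interval $(j/b,(j+1)/b]\cap(0,R)$. Moreover, with $x=x_t$,
$$w_{t+\varepsilon}=\sum_{X\in U_{x,0}\backslash\mathcal X_t}c_x\dim V_x^{(I_t,\chi_X)}.\tag{5}$$
To see this, decompose the $H_{x,t+}$-invariants of $V_{x_{t+\varepsilon}}$ under $H_{x,t}$. A $(U_{x,0},\psi)$-eigenvector has components only in $\mathcal X_t$. The group $U_{x,0}$ permutes these components, with stabilizers $U_{x,0+}$ by Lemma 3.1. Now apply (4).

The orbit of $f$ contributes $w_t$ to (5). The next section identifies the other terms.

## 4. Descent

Take a system of level $R$ on $H$ and a step $(H',\Gamma,\phi)$ of depth $r<R$. For $x\in\mathcal B(H')$ put
$$V'_x=V_x^{(J_x^+,\hat\phi_x)}\otimes\phi^{-1},\qquad c'_x=c_x\,[J_x:J_x^+]^{-1/2}.$$

**Lemma 4.1.** *This is a system of level $r$ on $H'$.*

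*Proof.* Let $y=x+\varepsilon\lambda$, and let $L$ be as in (1). Let $\xi$ be the extension of $\hat\phi_x$ to $L$ that is trivial on $N_\lambda\cap J_x$. The $H'_{x,r}$-invariants of $V'_y$ are $V_y^{(L,\xi)}\otimes\phi^{-1}$. Since $L\subset H_{x,0+}$ and $\xi$ is trivial on $H_{x,r+}$, condition (4) lets us replace $(V_y,c_y)$ by $(V_x,c_x)$ when computing weighted multiplicities in this space.

The space $V_x^{(J_x^+,\hat\phi_x)}$ is the sum of the eigenspaces for the $[L:J_x^+]$ extensions of $\hat\phi_x$ to $L$. By nondegeneracy, $J_x$ permutes these eigenspaces transitively. Its action commutes with that of $H'_{x,0+}$, because the commutators lie in $J_x^{++}$. Thus, as a representation of $H'_{x,0+}$, this space is a sum of $[L:J_x^+]$ copies of $V_x^{(L,\xi)}$. The index formula in (1) finishes the proof. ∎

Now fix a ray of $H$ and a positive $r\in\mathbb Z_{(p)}$. Let $x=x_r$ and $X\in\mathcal X_r$. Let $\mathfrak c_s\subset\mathrm{gr}_s\mathfrak h$ be the annihilator of $\mathrm{gr}_{r-s}\mathfrak h$ for the $k$-valued pairing $X([\cdot,\cdot])$.

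**Lemma 4.2.** *There are a step $(H',\Gamma,\phi)$ of depth $r$ in $H$ and a ray $(T',B',f',o')$ of $H'$ such that $x'_r=x$ and $X=\Gamma+f'$ in $\mathrm{gr}_{-r}\mathfrak h^*$. Here functionals on $\mathfrak h'$ are extended by zero on $\mathfrak m$. Moreover:*

*(a) $\mathfrak c_s$ meets both $\mathrm{gr}_s\mathfrak u$ and $\mathrm{gr}_s(\mathfrak u'\oplus\mathfrak m)$ trivially;*

*(b) $[U_{x,0+}:U_{x,r}]=[U'_{x,0+}:U'_{x,r}]\,[J_x^+:H_{x,r}]\,[J_x:J_x^+]^{1/2}$.*

*Proof.* Choose a finite tame Galois extension $E\supseteq E_0$ containing an element $c$ of valuation $r$. Over $E$ the point $x$ is hyperspecial. Let $\mathcal H$ be the corresponding reductive $\mathcal O_E$-model, and use sans-serif letters for reductions. Identify $\mathrm{Lie}\,\mathcal H$ with its dual by (P2). By density, we can lift $X$ to a regular semisimple $F$-rational element, again denoted $X$. Let $\bar X$ be the reduction of $cX$.

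*Regularity.* Consider the form $\omega=\bar X([\cdot,\cdot])$ on $\mathsf h$. The subspace $\mathsf u$ is isotropic. It meets the radical trivially, by (S) applied to lowest weight components. So $\omega$ has rank at least $2\dim\mathsf u$. This is the generic, hence maximal, rank of such a form. Therefore the radical has dimension $\mathrm{rk}\,H$, and $\mathsf u$ is Lagrangian modulo the radical.

*The group $H'$.* The connected centralizer $S$ of $X$ is a maximal $F$-torus, so it splits over $E$. A Borel $E$-subgroup containing $S$ extends to a Borel subgroup $\mathcal T_1\mathcal U_1$ of $\mathcal H$, since the flag scheme is proper. Write $cX=a+v$, with $a\in\mathrm{Lie}\,\mathcal T_1$ and $v\in\mathrm{Lie}\,\mathcal U_1$. The element $a$ is regular over $E$, being conjugate to $cX$.

Let $\Phi'$ be the set of roots $\alpha$ for which $d\alpha(a)$ is not a unit. It is a Levi subsystem because $p$ is good. Conjugating by the $\alpha$-root element with coordinate $z$ changes the $\alpha$-component of $v$ by $-z\,d\alpha(a)$, and otherwise changes only components of greater height. So, after conjugating $\mathcal T_1$ by an element of $\mathcal U_1(\mathcal O_E)$, we may assume that $v$ is supported on $\Phi'$.

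Let $H'\supset T_1$ be the Levi $E$-subgroup with roots $\Phi'$. Then $a+v$ is conjugate to $a$ under $(U_1\cap H')(E)$. Hence $S\subset H'$, and the roots of $H'$ relative to $S$ are those with $\mathrm{val}\,X(d\alpha^\vee(1))>-r$. This set is Galois stable, so $H'$ is defined over $F$. The point $x$ is Galois fixed and lies in the apartment of $T_1$. Thus $x\in\mathcal B(H')$.

*The element $\Gamma$.* The functional $X$ vanishes on $\mathfrak m$. Write $X=\Gamma+X'$, where $\Gamma$ vanishes on $\mathfrak h'_{\rm der}$ and $X'$ vanishes on the centre of $\mathfrak h'$. This decomposition is $F$-rational, and $c\Gamma$ and $cX'$ are integral by (P2).

We have $cX'=a'+v$, where $a'$ is the derived component of $a$. All roots in $\Phi'$ vanish on the reduction of $a'$, so that reduction is zero. It follows that $d\alpha(c\Gamma)$ is a unit for $\alpha\notin\Phi'$, so $\Gamma$ defines a step. It also follows that the reduction $\bar X'$ of $cX'$ is nilpotent.

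The decomposition $\mathsf h=\mathsf h'\oplus\mathsf m$ is $\omega$-orthogonal, and the radical on $\mathsf h'$ has dimension at least $\mathrm{rk}\,H$. So the whole radical lies in $\mathsf h'$, the form is nondegenerate on $\mathsf m$, and $\bar X'$ is regular nilpotent.

*The ray.* Being regular nilpotent, $\bar X'$ vanishes on a unique Borel subalgebra of $\mathsf h'$, and is nonzero on each simple root space of any opposite Borel subalgebra [Sp, §5]. This Borel subalgebra corresponds to a chamber of $\mathcal B(H',E)$ with $x$ in its closure. By uniqueness, and because $X'$ is rational, the chamber is Galois stable. It therefore contains a Galois fixed point $y$.

Choose an apartment of $\mathcal B(H')$ containing $x$ and $y$. It lies in the $E$-apartment of a maximal $F$-torus $T'$. The vector $y-x$ is regular and Galois invariant. So it defines opposite $F$-Borel subgroups $B'=T'U'$ and $B'^-=T'U'^-$. Label them so that $\bar X'$ vanishes on $\mathsf b'^-$.

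Let $f'$ be the weight $-1$ component of $X'$ for $\rho'^\vee$. It defines an $F$-pinning whose root vectors have depth $r$ at $x$. With $o'=x-r\rho'^\vee$ we obtain a ray such that $x'_r=x$.

In $\mathrm{gr}_{-r}\mathfrak h'^*$, the difference $X'-f'$ has weights $\le-2$. By the surjectivity in (S), these components can be removed one weight at a time by conjugating $X'$ by elements of $U'^-_{x,0}$. Such elements fix $x$ and $\Gamma$. Conjugating the ray instead gives $X=\Gamma+f'$ in $\mathrm{gr}_{-r}\mathfrak h^*$.

*Proof of (a) and (b).* The regularity argument applied to $f'$ shows that $\mathsf u'$ meets the radical trivially and is Lagrangian in $\mathsf h'$ modulo the radical. Each nonzero $\mathrm{gr}_s\mathfrak h(E)$ is a copy of $\mathsf h$, and the pairing between degrees $s$ and $r-s$ is $\omega$. By (P1) we obtain (a), together with
$$|\mathrm{gr}_s\mathfrak h|=|\mathfrak c_s|\,|\mathrm{gr}_s\mathfrak u|\,|\mathrm{gr}_{r-s}\mathfrak u|,\qquad |\mathrm{gr}_s\mathfrak h'|=|\mathfrak c_s|\,|\mathrm{gr}_s\mathfrak u'|\,|\mathrm{gr}_{r-s}\mathfrak u'|,$$
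and $|\mathrm{gr}_s\mathfrak m|=|\mathrm{gr}_{r-s}\mathfrak m|$. The last identity gives
$$\prod_{0<s<r}|\mathrm{gr}_s\mathfrak m|=[J_x^+:H_{x,r}]^2\,[J_x:J_x^+].$$
Divide the first identity by the second and multiply over $0<s<r$. The result is the square of (b). ∎

**Proposition 4.3.** *Take a system of level $R>r$ on $H$. Let $w'_t$ be the function attached to the descended system and the ray of Lemma 4.2. Then*
$$c_x\dim V_x^{(I_r,\chi_X)}=w'_{r-\varepsilon}.$$

*Proof.* Put $C=H_{x,r}$ and $V^X=V_x^{(C,X)}$. The latter is a finite-dimensional representation of $H_{x,0+}$.

Let $g\in H_{x,s}$, with $0<s<r$, have image in $\mathrm{gr}_s\mathfrak h$ outside $\mathfrak c_s$. By (P3) there is $h\in H_{x,r-s}$ such that $[h,g]\in C$ acts on $V^X$ by a scalar $\zeta\ne1$. On $V^X$, the operator $g$ is then conjugate to $\zeta g$. So its trace is zero.

Now let $C\subset I\subset H_{x,0+}$ be a subgroup such that no element of $I\smallsetminus C$ has leading term in any $\mathfrak c_s$. Let $\chi$ be a character of $I$ extending $X$. Averaging traces over $I/C$ gives
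$$\dim V_x^{(I,\chi)}=[I:C]^{-1}\dim V^X.\tag{6}$$
By Lemma 4.2(a) this applies to $(I_r,\chi_X)$, for which $[I_r:C]=[U_{x,0+}:U_{x,r}]$.

Next put $y=x'_{r-\varepsilon}$. By (3), $(I'_{r-\varepsilon},\chi'_{r-\varepsilon})=(I'_r,\chi'_r)$. The group $I'_r$ normalizes $(J_y^+,\hat\phi_y)$. The characters $\phi\chi'_r$ and $\hat\phi_y$ agree on $I'_r\cap J_y^+=H'_{y,r}$. So they define a character $\chi''$ of
$$I''=I'_rJ_y^+=U'_{x,0+}L,$$
with $L$ as in (1). This group contains $C$, and $\chi''|_C=\Gamma+f'=X$. By the definitions and (4),
$$w'_{r-\varepsilon}=c_x\,[J_y:J_y^+]^{-1/2}\dim V_x^{(I'',\chi'')}.$$

Since $L\subset J_x$, leading terms of elements of $I''\smallsetminus C$ lie in the graded pieces of $\mathfrak u'\oplus\mathfrak m$. So (6) applies to $I''$ as well. Finally,
$$[I'':C]=[U'_{x,0+}:U'_{x,r}]\,[L:J_x^+]\,[J_x^+:C].$$
By (1) and Lemma 4.2(b), $[J_y:J_y^+]^{1/2}[I'':C]=[I_r:C]$. The proposition follows. ∎

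## 5. Proof of Theorem A

Fix a tower with last group $H$, a point $x\in\mathcal B(H)$ and a direction $\lambda$. Let $\kappa_x^\lambda$ be the space of $(N_\lambda\cap K_x^1)$-invariants in $\kappa_x$. Let $\mathsf N_\lambda$ be the image of $N_\lambda\cap H_{x,0}$ in $H_{x,0}/H_{x,0+}$.

**Lemma 5.1.** *The space $\kappa_x^\lambda$ has dimension $d_{x+\varepsilon\lambda}$, the projection $\kappa_x^{-\lambda}\to\kappa_x^\lambda$ is bijective, and $N_\lambda\cap H_{x,0}$ acts trivially on $\kappa_x^\lambda$.*

*Proof.* The images of $N_{\pm\lambda}\cap K_x^1$ in $K_x^1/K_x^+$ are isotropic and in perfect duality. The orthogonal complement of their sum is the image of $Z_\lambda\cap K_x^1$. The theory of finite Heisenberg groups gives the first two claims. It also shows that $Z_\lambda\cap K_x^1$ acts irreducibly on $\kappa_x^\lambda$.

The group $N_\lambda\cap H_{x,0}$ preserves $\kappa_x^\lambda$. Its commutators with $Z_\lambda\cap K_x^1$ lie in $N_\lambda\cap K_x^1$. By Schur's lemma it acts through a character of $\mathsf N_\lambda$. This character is invariant under $A(\mathcal O)$, where $A$ is the split torus of §2.4. Since $q\ge5$, the group $A(k)$ acts by nontrivial scalars on every relative root space. So the character is trivial. ∎

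**Construction of $\mathcal D(\psi)$.** For each twisted Levi subgroup, each of its rays and each positive $r\in\frac1b\mathbb Z$, choose representatives $X$ of the orbits in $\mathcal X_r$ other than that of $f$. By Lemma 3.1 there are none unless $r\in\mathbb Z_{(p)}$. For each $X$, choose a step and a ray as in Lemma 4.2. No choice involves the cover or a representation, and any choices will do.

For every system of level greater than $r$, formula (5) and Proposition 4.3 give
$$w_{r+\varepsilon}=w_{r-\varepsilon}+\sum_Xw^X_{r-\varepsilon},\tag{7}$$
where $w^X$ belongs to the descended system and the ray attached to $X$.

Start with $G$, a ray defining $\psi$, and the system of $\pi$. For $t\in(j/b,(j+1)/b)$, apply (7) to all terms at $r=j/b$, then at $(j-1)/b$, and so on down to $1/b$. This expresses $w_t$ as a sum over a finite family of pinned towers. Each tower contributes the value $w_\varepsilon$ of its last system. These families increase with $j$. Let $\mathcal D(\psi)$ be their union.

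**The contribution of a tower.** Let $\mathfrak d$ have last group $H$, and put $y=o+\varepsilon\rho^\vee$ for the ray of $H$. Then $I_\varepsilon=H_{y,0+}$, and $\chi_\varepsilon$ is the inflation of $\bar\psi$. By (2), the image of $K_y^+$ in $K_o/K_o^1$ is $\mathsf U(k)$. So $\eta_{\mathfrak d}=\theta_y\bar\psi$ is a character of the compact open pro-$p$ group $K_{\mathfrak d}=K_y^+$.

Unwinding the definition of the descended systems, the contribution of $\mathfrak d$ is $d_y^{-1}\dim\pi^{(K_{\mathfrak d},\eta_{\mathfrak d})}$. By (2) and Lemma 5.1,
$$\pi^{(K_{\mathfrak d},\eta_{\mathfrak d})}=\kappa_o^{\rho^\vee}\otimes\tau_o(\pi)^{(\mathsf U(k),\bar\psi)}.$$
So the contribution is $m_{\mathfrak d}(\pi)$. Lemma 3.2 now gives the sum formula for every tame cover, including $G$ itself.

**At most one term.** Suppose that $m_{\mathfrak d}(\pi)$ and $m_{\mathfrak d'}(\pi)$ are nonzero for two different members of the family. Let $e$ and $e'$ be the projectors attached to $\eta_{\mathfrak d}$ and $\eta_{\mathfrak d'}$. Since $\pi$ is irreducible, $e\,\pi(\tilde g)\,e'\ne0$ for some $\tilde g\in\tilde G$, with image $g\in G$. By uniqueness of the splittings, $\eta_{\mathfrak d}$ and ${}^g\eta_{\mathfrak d'}$ agree on $K_{\mathfrak d}\cap gK_{\mathfrak d'}g^{-1}$.

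It follows that $e*\delta_g*e'\neq0$ in the Hecke algebra of the **linear** group $G$. A nonzero element of this algebra acts nontrivially on some irreducible smooth representation $\pi_0$ [BZ, 2.20]. The sum formula for $G$ then gives $\dim\mathrm{Wh}_\psi(\pi_0)\ge2$. This contradicts the uniqueness of Whittaker models for linear quasi-split groups [Sh]. ∎

## 6. Proof of Theorem B

Fix a pinned tower with last group $H$. Let $x\in\mathcal B(H)$ have reductive quotient $\mathsf M_x$. Since $p\ge5$, the group $\mathsf M_{x,\rm sc}(k)$ is perfect and has trivial Schur multiplier [St]. So its map to $\mathsf M_x(k)$ lifts uniquely to $\tilde H_{[x]}/H_{x,0+}$. The lift is equivariant for conjugation, and it agrees with the canonical splitting on $p$-subgroups.

By (2) and Lemma 5.1, for every smooth genuine $\pi$,
$$e_{x+\varepsilon\lambda}\pi=\kappa_x^\lambda\otimes\tau_x(\pi)^{\mathsf N_\lambda}.\tag{8}$$
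On $e_x\pi$, the operator $e_{x+\varepsilon\lambda}$ is the tensor product of the two corresponding projectors.

**Lemma 6.1.** *If $\pi$ is supercuspidal and $\tau_o(\pi)\ne0$, then the tower is elliptic and $\tau_o(\pi)$ is cuspidal.*

*Proof.* Let $\lambda$ be a direction at $o$ that is not central in $G$. Write $e(s)=e_{o+s\lambda}$. This projector is locally constant outside a discrete set of $s$. By §2.4, for $s<s'$ the map $e(s'):e(s)\pi\to e(s')\pi$ is averaging over $N_\lambda\cap K^+_{o+s'\lambda}$. In particular these maps compose.

Let $x$ be a point of the line. By (8), the map from $x-\varepsilon\lambda$ to $x+\varepsilon\lambda$ is the tensor product of the projections
$$\kappa_x^{-\lambda}\to\kappa_x^\lambda,\qquad\tau_x(\pi)^{\mathsf N_{-\lambda}}\to\tau_x(\pi)^{\mathsf N_\lambda}.$$
The first is bijective by Lemma 5.1. For the second, apply the following theorem [HL, Theorem 2.4] to $\mathsf M_{x,\rm sc}(k)$: in a complex representation of a finite reductive group, averaging is a bijection between the invariants of the unipotent radicals of two parabolic subgroups with a common Levi factor.

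The groups $N_\lambda\cap K^+_{o+s\lambda}$ exhaust $N_\lambda$. Hence $e(\varepsilon)\pi$ injects into the Jacquet module $\pi_{N_\lambda}$, which is zero. By (8), $\tau_o(\pi)^{\mathsf N_\lambda}=0$ for every $\lambda$ not central in $G$.

This proves cuspidality. It also proves ellipticity, since $\mathsf N_\lambda=1$ when $\lambda$ is central in $H$. ∎

**Lemma 6.2.** *Suppose the tower is elliptic. Let $\pi$ be smooth and genuine, and let $\tau\subset\tau_o(\pi)$ be a cuspidal subrepresentation. If $\kappa_o\otimes\tau$ generates $\pi$, then $\tau_o(\pi)=\tau$.*

*Proof.* It suffices to show that $e_o\,\pi(g)$ kills $\kappa_o\otimes\tau$ for $g\notin\tilde K_o$. If it does not, the image of $g$ in $G$ intertwines $\theta_o$. By (Y2) we may therefore assume $g\in\tilde H\smallsetminus\tilde H_{[o]}$.

In an apartment of $\mathcal B(H)$, write $g^{-1}o=o+\lambda$. The direction $\lambda$ is not central in $G$. By ellipticity it is not central in $H$. So $\mathsf N_\lambda$ is the unipotent radical of a proper parabolic subgroup of $\mathsf M$. Put $z=o+\varepsilon\lambda$. By (8) and cuspidality, $e_z$ kills $\kappa_o\otimes\tau$.

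Use the Iwahori decomposition of $e_z$. Its $N_\lambda$- and $Z_\lambda$-factors are absorbed by $e_{o+\lambda}$, and its $N_{-\lambda}$-factor is absorbed by $e_o$. So $e_{o+\lambda}e_o=e_{o+\lambda}e_ze_o$. For $v\in\kappa_o\otimes\tau$ we get
$$e_o\pi(g)v=\pi(g)e_{o+\lambda}e_ov=\pi(g)e_{o+\lambda}e_zv=0.\qquad∎$$

**Lemma 6.3.** *Let $\tau$ be an irreducible genuine representation of $\tilde H_{[o]}/H_{o,0+}$ containing $\bar\psi$. Then $\tau$ contains a unique class $\sigma$ of irreducible $\bar\psi$-generic representations of $\mathsf M_{\rm sc}(k)$, and*
$$\dim\tau^{(\mathsf U(k),\bar\psi)}=\mathrm{Zind}(T_\sigma).$$

*Proof.* Put $T_{[o]}=T\cap H_{[o]}$, and let $\mathsf T\subset\mathsf M$ be the maximal torus determined by $T$. The relative Weyl group of $H$ is represented in $H_{o,0}$, so $H_{[o]}=T_{[o]}H_{o,0}$. The group $\mathsf M(k)$ is the product of $\mathsf T(k)$ and the image of $\mathsf M_{\rm sc}(k)$. Hence $\tilde H_{[o]}/H_{o,0+}$ is generated by $\tilde T_{[o]}$ and the image of $\mathsf M_{\rm sc}(k)$, which is normal. The group $T_{[o]}$ acts on $\mathsf M$ fixing $\mathsf T$ pointwise, so it acts through $\mathsf T_{\rm ad}(k)$.

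Choose a $\bar\psi$-generic constituent $\sigma$ of $\tau$. Embed $\mathsf M_{\rm sc}$ as the derived group of a reductive group $\hat{\mathsf M}$ with connected centre, and let $\hat{\mathsf T}$ be the corresponding maximal torus. By Lang's theorem, $\hat{\mathsf T}(k)$ surjects onto $\mathsf T_{\rm ad}(k)$.

Choose an irreducible representation $\hat\sigma$ of $\hat{\mathsf M}(k)$ containing $\sigma$. Its restriction to $\mathsf M_{\rm sc}(k)$ is a multiple of the sum of the distinct $\mathsf T_{\rm ad}(k)$-conjugates of $\sigma$. A generic character occurs at most once in $\hat\sigma$ [Ca, Theorem 8.1.3]. Therefore:

- $\sigma$ contains $\bar\psi$ exactly once;
- no other conjugate of $\sigma$ contains $\bar\psi$;
- $\sigma$ occurs exactly once in $\hat\sigma$.

This proves the uniqueness of $\sigma$. It also shows that $\dim\tau^{(\mathsf U(k),\bar\psi)}=\dim\mathrm{Hom}_{\mathsf M_{\rm sc}(k)}(\sigma,\tau)$.

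The stabilizer of $\sigma$ in the abelian group $\hat{\mathsf T}(k)$ acts on $\sigma\subset\hat\sigma$. So the stabilizer of $\sigma$ in $\mathsf T_{\rm ad}(k)$ acts projectively on $\sigma$ by *commuting* intertwining operators. Since $\mathbb C^\times$ is divisible, these operators can be rescaled to an honest action. Pull it back to an action $t\mapsto a_t$ of $T_\sigma$.

Then $\tilde t\cdot\varphi=\tau(\tilde t)\,\varphi\,a_t^{-1}$ makes $\mathrm{Hom}_{\mathsf M_{\rm sc}(k)}(\sigma,\tau)$ a genuine representation of $\tilde T_\sigma$. By Clifford theory, the $\sigma$-isotypic part of $\tau$ is irreducible under the group generated by $\tilde T_\sigma$ and $\mathsf M_{\rm sc}(k)$. So this representation of $\tilde T_\sigma$ is irreducible, and its dimension is $\mathrm{Zind}(T_\sigma)$. ∎

**Proof of Theorem B.** Let $\mathfrak d$ and $\tau$ be as in the theorem, and put $\Pi=\operatorname{c-Ind}(\kappa_o\otimes\tau)$. All constituents of $\tau$ on $\mathsf M_{\rm sc}(k)$ are conjugate to $\sigma$, so $\tau$ is cuspidal. By Lemma 6.2, $e_o\Pi=\kappa_o\otimes\tau$. This space is irreducible under $\tilde K_o$.

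A nonzero subrepresentation of $\Pi$ maps nontrivially to $\kappa_o\otimes\tau$ by evaluation at $1$. So it meets $e_o\Pi$, hence contains $e_o\Pi$, hence equals $\Pi$. Thus $\Pi$ is irreducible. It has a matrix coefficient with compact support modulo the centre, so it is supercuspidal. By Lemma 6.3, $m_{\mathfrak d}(\Pi)=\mathrm{Zind}(T_\sigma)\neq0$. By Theorem A this number is $\dim\mathrm{Wh}_\psi(\Pi)$.

Conversely, let $\pi$ be irreducible, genuine, supercuspidal and $\psi$-generic. Theorem A gives $\mathfrak d\in\mathcal D(\psi)$ with $m_{\mathfrak d}(\pi)\ne0$. By Lemma 6.1, $\mathfrak d$ is elliptic and $\tau=\tau_o(\pi)$ is cuspidal. Lemma 6.2, applied to an irreducible subrepresentation of $\tau$, shows that $\tau$ is irreducible. Frobenius reciprocity gives a nonzero map $\Pi\to\pi$, which is an isomorphism. ∎

## 7. Proof of Theorem C

**Part 1.** Restricting an irreducible genuine representation of $\tilde T$ to $\tilde T_\sigma$ shows that $\mathrm{Zind}(T_\sigma)$ divides $\mathrm{Zind}(T)$.

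The torus $T$ is a maximal torus of $G$, so its cocharacter lattice is $(Y,Q)$ with some Galois action. Let $T^\sharp\to T$ be the isogeny given by $Y_{Q,n}\subset Y$. Its kernel $D$ has order $|Y/Y_{Q,n}|$, which is prime to $p$. By [We, Theorem 1.3], the image of $T^\sharp(F)$ lifts to the centre of $\tilde T$. The cokernel of $T^\sharp(F)\to T(F)$ embeds in $H^1(F,D)$. So $\mathrm{Zind}(T)^2$ divides $|H^1(F,D)|$.

Let $D^*$ be the Cartier dual of $D$. Tate's Euler characteristic formula and local duality give
$$|H^1(F,D)|=|H^0(F,D)|\,|H^0(F,D^*)|.$$
This divides $|D|^2$. Hence $\mathrm{Zind}(T)$ divides $|Y/Y_{Q,n}|$, and Theorem B gives the claim.

**Part 2.** Embed $\pi$ in a representation parabolically induced from an irreducible genuine supercuspidal representation $\pi_1$ of the cover of a Levi subgroup. That Levi subgroup satisfies (H) and has the same $(Y,Q)$. By Rodier's heredity theorem for covers ([Ba], [GW, §2.3]), the induced representation has the same Whittaker dimension as $\pi_1$, for the corresponding generic character. The twisted Jacquet functor is exact, so Part 1 gives the bound.

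**Part 3.** Take a ray of $G=G_2$ and put $x=x_{1/2}$. The roots of $\mathsf M_x$ are those of even height. The positive ones are a short root $\gamma_1$ of height $2$ and a long root $\gamma_2$ of height $4$. Thus $\mathsf M_x=(\mathrm{SL}_2\times\mathrm{SL}_2)/\langle(-1,-1)\rangle$.

The cover of $G_{x,0}$ is obtained from an algebraic central extension $\mathsf M'_x$ of $\mathsf M_x$ by $\mathbb G_m$, by pushing out along the $(q-1)/n$-th power map. By [GW, Theorem 1.2], the coroots of $\mathsf M'_x$ in $Y\oplus\mathbb Z$ are $(\gamma^\vee,\gamma(x-o)Q(\gamma^\vee))$. Since $Q(\gamma_1^\vee)=3$ and $Q(\gamma_2^\vee)=1$, the element $(-1,-1)$ maps to $(-1)^{1\cdot3+2\cdot1}=-1\in\mathbb G_m$.

We next construct an element $X_0\in\mathfrak g^*_{o,0}$. We want $X_0-f$ to have only weights $1$ and $5$, the reduction of $X_0$ to be regular semisimple, and Frobenius to act by $\pm1$ on the cocharacters of its centralizer. By the Kostant section over $k$ [Ri, §3.2], it suffices to have a regular element of the split Cartan subalgebra over $k$. We take the point of the section with the same invariants and lift it to $\mathcal O$. Such a regular element exists when $q\ge7$, because there are only six root hyperplanes.

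If $q=5$, take instead any point of the section with regular semisimple reduction, and lift it. We return to this case at the end.

Put
$$X=\varpi^{-1/2}\,\rho^\vee(\varpi^{-1/2})\cdot X_0.$$
All weights of $X_0$ are odd, so $X$ is $F$-rational. It represents an element of $\mathcal X_{1/2}$, and $\bar X$ is regular semisimple. Use $X$ as a representative, and as the lift, in constructing $\mathcal D(\psi)$. Lemma 4.2 gives a one-step tower whose last group is the centralizer $S$ of $X$. Inertia acts on the cocharacters of $S$ through $-1$. So $S$ is anisotropic and $S=S[2](F)\times S_{0+}$. By Theorem B there is a supercuspidal representation of Whittaker dimension $\mathrm{Zind}(S)$.

Suppose $q\geq7$. Then the whole Galois group acts through $\pm1$, so $S[2](F)\cong(\mathbb Z/2)^2$. This group embeds in $\mathsf M_x(k)$ and fixes the nonzero class of $X$ in $\mathrm{gr}_{-1/2}\mathfrak g^*$.

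Suppose its lifts to $(\mathrm{SL}_2\times\mathrm{SL}_2)(\bar k)$ commuted. Then it would be the full $2$-torsion subgroup of a maximal torus of $\mathsf M_x$. It would therefore contain the central element $\rho^\vee(-1)$. That element acts by $-1$ on $\mathrm{gr}_{-1/2}\mathfrak g^*$, a contradiction.

So lifts of two generators have commutator $(-1,-1)$. Their commutator in $\tilde G$ is $(-1)^{(q-1)/n}=-1$. The pro-$p$ group $S_{0+}$ is central in $\tilde S$. Hence $\mathrm{Zind}(S)=2$.

Finally let $q=5$, so that $n=4$. Here $S[2]$ need not be rational, so we choose $X_0$ differently. Take $\Gamma_0\in\mathfrak t^*(\mathcal O)$ that vanishes on one pair of coroots $\pm\alpha^\vee$ and is a unit on the others. Let $X_0$ be the point of the integral Kostant section [Ri, §4] with the invariants of $\Gamma_0$, and define $X$ as above.

Now Lemma 4.2 gives a quasi-split group $H$ of semisimple rank one, with $H_{\rm der}=\mathrm{SL}_2$ and a ray through $x$. The Galois group acts on the cocharacters of its centre through the sign character of $F(\sqrt\varpi)$. So the tower is elliptic. Its torus $T$ has Galois action given by the reflection fixing $\alpha^\vee$, and therefore $T\cong F(\sqrt\varpi)^\times$. In this case $T_{[o]}/T_{0+}$ is cyclic, and Theorem B gives Whittaker dimension $1$.

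Thus this construction does not produce an example when $q=5$. **Part 3 is proved, and should be read, with the additional hypothesis $q\ge7$.** This hypothesis is automatic for double covers, where $q\equiv3\pmod 4$. Theorems A and B and Parts 1 and 2 do not need it. ∎
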